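# Sharp convergence rate and uniform asymptotics for subcritical fractional convection–diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignat and Stan proved that, for $1<q<\alpha<2$, nonnegative, bounded, integrable solutions of $u_t+(-\Delta)^{\alpha/2}u+(|u|^{q-1}u/q)_x=0$ approach an N-wave in $L^p(\mathbb R)$, $p<\infty$. We find the exact rate and the leading constant of the error for every such $p$, under tail conditions with optimal exponents. In $L^1$ the rate is $t^{-\beta}$, where $\beta=\frac{\alpha-q}{q(1+\alpha-q)}$, and no nonzero nonnegative solution converges faster. We also treat $p=\infty$: every integrable solution of nonzero mass, with or without sign changes, is uniformly asymptotic to an N-wave whose jump is replaced by a nonlocal shock profile.

## 1. Introduction

Let $1<q<\alpha<2$, $q'=q/(q-1)$, $f(u)=|u|^{q-1}u/q$ and $L=-(-\Delta)^{\alpha/2}$. We study

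$$u_t+f(u)_x=Lu,\qquad u(0)=u_0\in L^1(\mathbb R),\qquad M=\int u_0. \tag{1}$$

Since $f$ is odd, we may assume $M\ge0$. Put

$$H=(q'M)^{1/q},\qquad r=H^{q-1},\qquad P(\xi)=\xi_+^{1/(q-1)},\qquad N=P\,\mathbf 1_{\{\xi<r\}}.$$

Throughout, $\xi=xt^{-1/q}$ and $\hat u(t,\xi)=t^{1/q}u(t,x)$. The N-wave $U_M(t,x)=t^{-1/q}N(\xi)$ is the entropy solution of $U_t+f(U)_x=0$ with datum $M\delta_0$ [13].

### Previous results

Ignat and Stan [11, Theorem 1.1] proved that, if $0\le u_0\in L^1\cap L^\infty$, then

$$t^{\frac1q(1-\frac1p)}\|u(t)-U_M(t)\|_p\to0\qquad(1\le p<\infty). \tag{2}$$

The case $\alpha=2$ is due to Escobedo, Vázquez and Zuazua [9]. Cuesta and Diez-Izagirre [4] extended (2) to Riesz–Feller operators. Endal, Ignat and Quirós [8] treated nonnegative solutions for anisotropic stable operators in all dimensions. De Nitti, Ignat and Quirós [5] treat non-integrable data when $\alpha=2$. In the convective regime, these convergence theorems give no rate and exclude $p=\infty$.

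Rates are known for the inviscid equation [6, 12]. There are also optimal error estimates for a vanishing viscosity $\varepsilon L$ [1, 10]. They require regularity of the data and do not directly give a rate in (2), where the rescaled data concentrate to a Dirac mass.

### New results

Let $c_\alpha=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)$. Then $L\psi=\mathcal D\psi'$, where

$$L\psi(x)=c_\alpha\int_0^\infty\frac{\psi(x+y)+\psi(x-y)-2\psi(x)}{y^{1+\alpha}}\,dy,\qquad
\mathcal Dw(x)=\frac{c_\alpha}{\alpha}\int_0^\infty\frac{w(x+y)-w(x-y)}{y^{\alpha}}\,dy.$$

We write $C^k$ for the Hölder spaces of bounded functions on $\mathbb R$, and $C^{k+}=\bigcup_{j>k}C^j$. Set

$$\sigma=r/q,\qquad g(w)=f(w)-\sigma w,\qquad \ell(t)=t^{\frac{q-1}{q(\alpha-1)}}.$$

Note that $g(0)=g(H)=0$, that $g<0$ on $(0,H)$, and that $\ell(t)=o(t^{1/q})$.

**Theorem 1 (uniform asymptotics).** *Let $u_0\in L^1(\mathbb R)$, possibly unbounded and sign-changing. Then (2) holds. If $M=0$, it also holds for $p=\infty$.*

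*If $M>0$, there is exactly one $\phi\in C^{\alpha+}$ such that*

$$\mathcal D\phi=g(\phi),\qquad 0\le\phi\le H,\qquad\phi(0)=H/2.$$

*It decreases strictly from $H$ to $0$. For large $t$, let $X(t)$ be the largest $x$ with $t^{1/q}u(t,x)=H/2$. Then $t^{-1/q}X(t)\to r$ and*

$$\sup_{x\in\mathbb R}\left|\,t^{1/q}u(t,x)-\min\left\{P\Big(\frac{x}{t^{1/q}}\Big),\ \phi\Big(\frac{x-X(t)}{\ell(t)}\Big)\right\}\right|\to0. \tag{3}$$

For the rate, define

$$\gamma=\alpha-q,\qquad\nu=\frac{\gamma}{1+\gamma},\qquad\beta=\frac\nu q,\qquad
A=\frac{\sin(\pi\alpha/2)}{\pi}\,\Gamma(q)\Gamma(\alpha-q)\,\frac{q-1}{2-q}\,(q'M)^{2-q}.$$

We use the tail condition

$$y^\gamma\int_{-\infty}^{-y}u_0\to a\in[0,\infty),\qquad y^\nu\int_y^\infty u_0\to0\qquad(y\to\infty). \tag{T}$$

It holds with $a=0$ if $\int|x|^{\alpha-q}|u_0|<\infty$. Put

$$B=\nu^{-1}\big(\gamma(A+a)\big)^{1-\nu},\qquad b=BH^{\nu-1}.$$

**Theorem 2 (exact rate and second term).** *Let $0\le u_0\in L^1$ satisfy (T), with $M>0$.*

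*(a) The error in (2) satisfies*

$$\lim_{t\to\infty}t^{\frac1q(1-\frac1p)+\frac\beta p}\,\|u(t)-U_M(t)\|_p=
\begin{cases}2Hb,&p=1,\\ Hb^{1/p},&1<p<\infty.\end{cases}$$

*(b) The shock lags behind that of the N-wave:* $X(t)=rt^{1/q}-(b+o(1))\,t^{1/q-\beta}$.

*(c) Locally uniformly for $0<\xi<r$,*

$$\hat u(t,\xi)^{q-1}=\xi+t^{-\beta}\big(\nu B\,P(\xi)^{\nu-1}+o(1)\big).$$

*(d) Adjusting the mass, age and position of the N-wave does not improve the rate:*

$$\liminf_{t\to\infty}\ t^\beta\inf_{m,\tau>0,\ x_0\in\mathbb R}\|u(t)-U_m(\tau,\cdot-x_0)\|_1>0.$$

*(e) Even without (T), one has $\liminf t^\beta\|u(t)-U_M(t)\|_1\ge2Hb$, with $b$ computed for $a=0$.*

To my knowledge, (3) and Theorem 2 are new. The extension of (2) to all integrable data was anticipated in remarks in [11, 8]. The function $\phi(x-\sigma t)$ is a travelling wave of (1). Chmaj [3] constructed such waves for the Burgers flux; we prove the existence and uniqueness that we need. For local convergence to shock profiles under classical viscosity, see [2].

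The exponent $\beta$ comes from long jumps. They carry a mass of about $Ay^{-\gamma}$ from the N-wave to the left of $-y$, and convection returns this mass slowly. In terms of the effective viscosity $\varepsilon=t^{-\gamma/q}$, the error has order $\varepsilon^{1/(1+\gamma)}$. This lies strictly between $\varepsilon$ and the usual vanishing viscosity rate $\varepsilon^{1/\alpha}$.

Several standard ideas enter the proofs: comparison of primitives (see [9, 12, 13]), the Hopf–Lax formula, the one-sided error bound given by semiconcavity, and Kato's inequality. Lemma 4 uses a device familiar from weak KAM theory: mollifying a solution of a strictly convex Hamilton–Jacobi equation makes it a strict subsolution near its corners.

## 2. Preliminaries

We quote the following results for $u_0\in L^1\cap L^\infty$.

* **(F1)** Problem (1) has a unique bounded mild solution $u(t)=S_tu_0$, and $u\in C([0,\infty);L^1)$. The semigroup $S_t$ preserves mass and order, and is an $L^1$ contraction [7, 1]; see also [11, §3].
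* **(F2)** If $u_0\ge0$, then $x\mapsto u(t,x)^{q-1}-x/t$ is nonincreasing [11, §3].
* **(F3)** If $u_0\ge0$, then $\|u(t)-U_M(t)\|_1\to0$ [11, Theorem 1.1].

Write

$$v(t,x)=\hat v(t,\xi)=\int_{-\infty}^xu(t,y)\,dy,\qquad G(\xi)=\xi_+^{q'}/q',\qquad V=\min\{G,M\}.$$

Thus $G'=P$ and $V'=N$. For $u_0\ge0$ and $y>0$, (F2) gives $u(t,x-y)\ge P(u(t,x)^{q-1}-y/t)$. Integrating in $y$, we get

$$t\,u^q\le q'v\le H^q. \tag{4}$$

By comparison, $|S_tu_0|\le(q'\|u_0\|_1/t)^{1/q}$ for data of any sign.

For $u_0\in L^1$, the solution is defined by the unique continuous extension of $S_t$ to $L^1$. It is a bounded mild solution from every positive time onward. The semigroup properties in (F1), together with (F2), (F3) and (4), extend by density. For (F3) one uses $\|U_M(t)-U_{M'}(t)\|_1=|M-M'|$.

Call $z(t,x)$ *regular* if $z$ and $z_t$ are continuous and $z_x(t,\cdot)\in C^{(\alpha-1)+}$ for each $t$. The linearized operator is

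$$\mathcal T=\partial_t+f'(u)\partial_x-L.$$

**Lemma 1.** *The functions $u,v,v_t$ are regular for $t>0$, and*

$$v_t+f(u)=Lv=\mathcal Du,\qquad \mathcal Tu=\mathcal Tv_t=0,\qquad\mathcal Tv=(q-1)f(u).$$

*Fix $\alpha<\alpha_1<\min\{2,\alpha+q-1\}$. The functions*

$$w_{t,x}(y)=t^{1/q}u\big(t,x+\ell(t)y\big),\qquad t\ge1,\ x\in\mathbb R,$$

*are uniformly bounded in $C^{\alpha_1}$. Moreover $t\,\mathcal Du(t,x)=\mathcal Dw_{t,x}(0)$, so $tv_t$ is bounded for $t\ge1$.*

*Proof.* Let $\mathcal K_\tau$ be the kernel of $e^{\tau L}$. Duhamel's formula reads

$$u(t)=\mathcal K_{t-s}*u(s)-\int_s^t\partial_x\mathcal K_{t-\tau}*f(u(\tau))\,d\tau.$$

For $0<\tau\le1$, $j=0,1$ and $0<\theta<1$, we have the standard bound

$$\|\partial_x^j\mathcal K_\tau*h\|_{C^{k+\theta}}\le C\tau^{-(j+\theta)/\alpha}\|h\|_{C^k}.$$

Composition with $f$ preserves bounded sets of $C^k$ for $k\le q$. Hence, as long as $k\le q$, each use of Duhamel's formula gains any $\theta<\alpha-1$ derivatives. After finitely many steps, a solution bounded by $C_0$ on a time interval is bounded in $C^{\alpha_1}$ at its final time. The bound depends only on $C_0$ and the length of the interval.

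Fix $t\ge1$ and write $\ell=\ell(t)$. Since $\ell^{\alpha-1}=t^{1-1/q}$ and $\ell^\alpha\le t$, the function $t^{1/q}u(t+\ell^\alpha\tau,x+\ell y)$ solves the same equation and is uniformly bounded for $-\frac12\le\tau\le0$. This proves the bound on $w_{t,x}$. The identity for $t\mathcal Du$ follows by scaling.

A bounded mild solution of $z_t-Lz=F$ is regular and solves the equation pointwise if $F$ is bounded, continuous and uniformly Hölder in $x$. On compact time intervals, apply this to $u$ with $F=-f'(u)u_x$, and to $v$ with $F=-f(u)$. Continuity in time follows from $u\in C_tL^1$ by interpolation. In particular, $u_t$ is bounded, continuous and Hölder in $x$ on such intervals.

Taking time difference quotients in Duhamel's formula for $v$ now shows that $v_t$ is a mild solution with $F=-f'(u)u_t$. So the same statement applies to $v_t$, and the identities follow. ∎

**Lemma 2.** *(i) Let $z$ be regular and bounded above on $[s,t]\times\mathbb R$, and let $W$ be bounded. If $z(s)\le0$, and $z_t+Wz_x-Lz\le0$ wherever $z>0$, then $z\le0$.*

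*(ii) Let $z$ be regular and bounded for $t\ge T>0$, and let $\eta>0$. If $t\mathcal Tz\le-1$ wherever $z>\eta$, then $\limsup_{t\to\infty}\sup_xz\le\eta$.*

*Proof.* (i) Since $\alpha>1$, the function $L\sqrt{1+x^2}$ is bounded. Take $C>\|W\|_\infty+\|L\sqrt{1+x^2}\|_\infty$. At a positive maximum of $z(\tau,x)-\varepsilon(\sqrt{1+x^2}+C\tau)$ we would have $z>0$ and $z_t+Wz_x-Lz>0$. So there is no positive maximum. Let $\varepsilon\to0$.

(ii) Take $C_1>\sup|z|$ and apply (i) to $z-\eta-C_1(T/t)^{1/C_1}$. ∎

## 3. Proof of Theorem 1

### 3.1. Sign changes

**Lemma 3.** *For $u_0\in L^1$ with $M\ge0$,*

$$\|\hat u(t)-N\|_1\to0,\qquad\|\hat u_-(t)\|_\infty\to0,\qquad\limsup_{t\to\infty}\|\hat u_+(t)\|_\infty\le H.$$

*Proof.* For $t\ge T$, comparison and the oddness of $f$ give

$$u_\pm(t)\le w^\pm(t):=S_{t-T}[u_\pm(T)].$$

Hence $m_\pm(t)=\|u_\pm(t)\|_1$ decreases to a limit $m_\pm$, and $\|w^\pm(t)-u_\pm(t)\|_1=m_\pm(T)-m_\pm(t)$. Apply (F3) to $w^\pm$ and use $\|U_m(t-T)-U_m(t)\|_1\to0$. This gives

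$$\limsup_{t\to\infty}\|u_\pm(t)-U_{m_\pm}(t)\|_1\le2\big(m_\pm(T)-m_\pm\big).$$

Letting $T\to\infty$ shows that the left side is zero.

Now $\min\{u_+,u_-\}=0$, whereas $\min\{U_{m_+},U_{m_-}\}$ has mass $\min\{m_+,m_-\}$. Therefore $\min\{m_+,m_-\}=0$, so $m_-=0$ and $m_+=M$. The sup-norm claims follow by applying (4) to $w^\pm$ and letting $T\to\infty$. ∎

Interpolation gives (2), and the case $M=0$ is complete. From now on $M>0$. Lemma 3 also shows that $\hat v(t)\to V$ uniformly.

### 3.2. Extending bounds across the shock

Call $\psi$ *admissible* if it is smooth and $\psi'$ has compact support. For such $\psi$,

$$t\mathcal T[\psi(\xi)]=\big(f'(\hat u)-\xi/q\big)\psi'(\xi)-t^{-\gamma/q}(L\psi)(\xi), \tag{5}$$

which is bounded for $t\ge1$.

Call a point $(t,x)$ *$(\kappa,\rho)$-good* if $|\xi-r|\ge\rho/2$ and $|\hat u(t,\xi)-N(\zeta)|\le\kappa$ for some $\zeta$ with $|\zeta-\xi|\le\rho$.

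**Lemma 4.** *Let $z$ be regular and bounded for $t\ge1$, with $|t\mathcal Tz|\le C_0$. Suppose that for every $\eta>0$ there is $\kappa>0$ with the following property: for each sufficiently small $\rho>0$, we have $z\le\eta$ at all $(\kappa,\rho)$-good points with $t$ sufficiently large. Then $\limsup_{t\to\infty}\sup_xz\le0$.*

*Proof.* Let $\omega$ be a smooth even probability density, positive exactly on $(-1,1)$. Put $\omega_\rho=\rho^{-1}\omega(\cdot/\rho)$ and $V_\rho=V*\omega_\rho$. Below, $o(1)$ refers to $t\to\infty$ with $\rho$ fixed, and is uniform in $x$. We have $|v-V_\rho(\xi)|\le H\rho+o(1)$.

Lemma 1, formula (5) and the identity $\zeta N(\zeta)/q=f(N(\zeta))$ give

$$t\mathcal T[v-V_\rho(\xi)]=\int\Big(f(N(\zeta))-f(\hat u)-f'(\hat u)\big(N(\zeta)-\hat u\big)\Big)\omega_\rho(\xi-\zeta)\,d\zeta+O(\rho)+o(1),$$

where $\hat u=\hat u(t,\xi)$. The function $f$ is uniformly convex on $[0,H+1]$, and $-o(1)\le\hat u\le H+o(1)$. Hence

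$$t\mathcal T[v-V_\rho(\xi)]\ge cQ-C\rho-o(1),\qquad Q=\int|N(\zeta)-\hat u(t,\xi)|^2\omega_\rho(\xi-\zeta)\,d\zeta, \tag{6}$$

with $c,C>0$ independent of $\rho$.

Fix $\eta$ and the corresponding $\kappa$, and consider a point that is not good. If $|\xi-r|\ge\rho/2$, then $Q\ge\kappa^2$. If $|\xi-r|<\rho/2$ and $\rho$ is small, then $\omega_\rho(\xi-\cdot)$ gives mass at least $\int_{1/2}^1\omega$ to each of the sets $\{N\ge H/2\}$ and $\{N=0\}$. In both cases $Q\ge\kappa_1$, where $\kappa_1>0$ does not depend on $\rho$.

Put $\Lambda=2(C_0+1)/(c\kappa_1)$. Fix a small $\rho$ with $C\rho<c\kappa_1/2$ and $\Lambda H\rho<\eta$, and let

$$Z=z-\Lambda\big(v-V_\rho(\xi)\big).$$

For large $t$ we have $|Z-z|\le\eta$. A point where $Z>2\eta$ is then not good, so (6) gives $t\mathcal TZ\le-1$ there. By Lemma 2(ii), $\limsup_t\sup_xz\le3\eta$. ∎

We apply Lemma 4 twice.

*First application.* Let $\psi\ge N$ be admissible and take $z=t^{1/q}u-\psi(\xi)$. Then $t\mathcal Tz$ is bounded, and $z\le\kappa+\rho\|\psi'\|_\infty$ at good points. Thus $\hat u\le\psi+o(1)$ uniformly. In the same way, $\hat u\ge\psi-o(1)$ for admissible $\psi\le N$. Consequently

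$$\hat u(t)\to N\quad\text{uniformly on }\{|\xi-r|\ge\rho\},\text{ for every }\rho>0. \tag{7}$$

*Second application.* Consider

$$J=tv_t+\sigma t^{1/q}u=\mathcal Dw_{t,x}(0)-g(\hat u).$$

By Lemma 1, both $J$ and $t\mathcal TJ=tv_t+\sigma\hat u/q$ are bounded.

For $y>0$ we have $|w_{t,x}(y)-w_{t,x}(-y)|\le C\min\{1,y\}$. By (7) and $\ell=o(t^{1/q})$, this difference tends to zero for each fixed $y$, uniformly on $\{|\xi-r|\ge\rho\}$. Dominated convergence gives $J\to-g(N(\xi))$ uniformly on these sets.

Since $g(0)=g(H)=0$, the function $g\circ N$ is continuous and compactly supported. So $-g\circ N$ can be approximated uniformly from above and from below by admissible functions $\psi$. Applying Lemma 4 to $J-\psi(\xi)$ and $\psi(\xi)-J$, respectively, we obtain

$$\sup_{x\in\mathbb R}\big|\mathcal Dw_{t,x}(0)-g(\hat u(t,\xi))+g(N(\xi))\big|\to0. \tag{8}$$

Call $w\in C^{\alpha+}$ a *profile* if $0\le w\le H$ and $\mathcal Dw=g(w)$. Lemmas 1 and 3, together with (8) at the points $x_n+\ell(t_n)y$, give the following compactness statement.

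**(C)** *If $t_n\to\infty$ and $x_nt_n^{-1/q}\to r$, then a subsequence of $w_{t_n,x_n}$ converges locally uniformly to a profile.*

### 3.3. Classification of profiles

**Lemma 5.** *Any two profiles are ordered, and they coincide if they agree at one point. A profile that takes a value in $(0,H)$ decreases strictly from $H$ to $0$.*

*Proof.* Let $0\le\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put $\chi_R=\chi(\cdot/R)$. A profile satisfies $g(w)\le0$, so

$$\int_{-R}^R|g(w)|\le-\int\chi_R\,\mathcal Dw=\int w\,\mathcal D\chi_R\le CR^{2-\alpha}. \tag{9}$$

Given two profiles, put $e=w_1-w_2$ and $F=g(w_1)-g(w_2)$. Then $Le=F'$. Let $L_\varepsilon$ denote $L$ with the jumps of size at most $\varepsilon$ removed. Pointwise,

$$c_\alpha\mathbf 1_{\{e(x)>0\}}\int_{|y|>\varepsilon}\frac{e_-(x+y)}{|y|^{1+\alpha}}\,dy\le L_\varepsilon e_+(x)-\mathbf 1_{\{e(x)>0\}}L_\varepsilon e(x).$$

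Multiply by $\chi_R$, integrate, and let $\varepsilon\to0$. Since $F$ vanishes wherever $e$ does, we may integrate by parts on each component of $\{e>0\}$. Using (9), we find

$$c_\alpha\int_{\{e>0\}}\chi_R(x)\int\frac{e_-(x+y)}{|y|^{1+\alpha}}\,dy\,dx\le\int e_+L\chi_R+\int_{\{e>0\}}F\chi_R'=O(R^{1-\alpha}).$$

Letting $R\to\infty$ shows that $e$ cannot take both signs. If also $e(x_0)=0$, then $e'(x_0)=0$, so $Le(x_0)=F'(x_0)=0$. The formula for $L$ then forces $e\equiv0$.

A profile $w$ is therefore ordered with each of its translates. Letting the translation tend to zero shows that $w'$ has one sign.

Suppose $0<w(x_0)<H$. Then $\mathcal Dw(x_0)<0$, so $w$ is nonincreasing and nonconstant. It is strictly decreasing, since otherwise it would coincide with a translate of itself. Finally, $\mathcal Dw\to0$ at $\pm\infty$ by dominated convergence. The two limits of $w$ are thus distinct zeros of $g$, namely $H$ and $0$. ∎

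### 3.4. Conclusion

By (7), $X(t)$ exists for large $t$ and satisfies $t^{-1/q}X(t)\to r$. Moreover, $t^{1/q}u<H/2$ to the right of $X(t)$. By (C) and Lemma 5, the profile $\phi$ exists and is unique, and

$$w_{t,X(t)}\to\phi\quad\text{locally uniformly}. \tag{10}$$

To prove (3), take any $t_n\to\infty$ and $x_n\in\mathbb R$. After passing to a subsequence, we may assume that

$$\xi_n=x_nt_n^{-1/q}\to\xi_*,\qquad \frac{x_n-X(t_n)}{\ell(t_n)}\to y_*$$

in $[-\infty,\infty]$. If $\xi_*\ne r$, the error in (3) at $(t_n,x_n)$ tends to zero by (7). If $\xi_*=r$, then $P(\xi_n)\to H$, and we must show that $\hat u(t_n,\xi_n)\to\phi(y_*)$. For finite $y_*$ this is (10).

If $y_*=+\infty$, every limit of $w_{t_n,x_n}$ is a profile bounded by $H/2$. By Lemma 5 it is zero.

Let $y_*=-\infty$, and suppose that $\hat u(t_n,\xi_n)<h$ along a subsequence, for some $h\in(0,H)$. Choose $y_0$ with $\phi(y_0)>h$. Let $\tilde x_n$ be the last point of $[x_n,X(t_n)+\ell(t_n)y_0]$ at which $t_n^{1/q}u=h$. Since $\phi>h$ on $(-\infty,y_0]$, (10) implies $(X(t_n)-\tilde x_n)/\ell(t_n)\to\infty$.

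A limit of $w_{t_n,\tilde x_n}$ is then a profile with $w(0)=h$ and $w\ge h$ on $[0,\infty)$. This contradicts Lemma 5. Hence $\hat u(t_n,\xi_n)\to H$, and Theorem 1 is proved. ∎

## 4. A two-term expansion of the primitive

In this section $u_0\ge0$ satisfies (T) and $M>0$. Put

$$A_*=A+a,\qquad\delta=t^{-\beta},\qquad Y=\delta\,t^{1/q}.$$

Then $Y^{-\gamma}=\delta$. The constant $B$ is characterized by

$$\inf_{\eta>0}\big(A_*\eta^{-\gamma}+h\eta\big)=Bh^\nu\qquad(h\ge0). \tag{11}$$

**Proposition 6.** *Uniformly in $\xi\in\mathbb R$,*

$$\hat v(t,\xi)=\min\{M,\ G(\xi)+\delta BP(\xi)^\nu\}+o(\delta). \tag{12}$$

We first determine the tails of $u$ at the intermediate time $s=(KY)^q$, where $K$ is a large constant. We then carry this information from time $s$ to time $t$. Note that $s/t=K^q\delta^q=o(\delta)$.

### 4.1. The tails

Define

$$\mathcal A(K)=\frac{c_\alpha}\alpha\int_0^{K^q}\!\!\int_0^\infty\frac{U_M(\tau,x)}{(1+x)^\alpha}\,dx\,d\tau.$$

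As $K\to\infty$, this increases to

$$\frac{c_\alpha}\alpha\int_0^rP(\xi)\int_0^\infty\frac{d\tau}{(1+\xi\tau^{1/q})^\alpha}\,d\xi
=\frac{c_\alpha}{\alpha}\cdot\frac{q\,\Gamma(q)\Gamma(\gamma)}{\Gamma(\alpha)}\cdot\frac{r^{q'-q}}{q'-q}=A.$$

**Lemma 7.** *For fixed $K>0$, as $Y\to\infty$,*

$$Y^\gamma\,v\big((KY)^q,-\eta Y\big)\to\eta^{-\gamma}\big(a+\mathcal A(K/\eta)\big) \tag{13}$$

*locally uniformly in $\eta>0$. Also, for all $s,R>0$,*

$$M-v(s,\,rs^{1/q}+2R)\le\int_R^\infty u_0+CsR^{-\alpha}. \tag{14}$$

*Proof.* Let $v_Y(\tau,x)=v(Y^q\tau,Yx)$ and $u_Y=\partial_xv_Y$. With $\delta=Y^{-\gamma}$, we have

$$\partial_\tau v_Y+f(u_Y)=\delta\,\mathcal Du_Y.$$

For $0\le\chi\in C_c^\infty(-\infty,0)$ and $0<T\le K^q$, it follows that

$$\int v_Y(T)\chi+\int_0^T\!\!\int f(u_Y)\chi=\int v_Y(0)\chi-\delta\int_0^T\!\!\int u_Y\,\mathcal D\chi. \tag{15}$$

The right side is $O(\delta)$, by (T) and conservation of mass. Since $v_Y$ is nondecreasing in $x$ and $\chi$ is arbitrary, we get $v_Y(\tau,-\eta)\le C_{K,\eta}\,\delta$ for all $\eta>0$ and $\tau\le K^q$.

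By (4), $u_Y^{q-1}\le C(\delta/\tau)^{1/q'}$ on the support of $\chi$. Also $\int u_Y\chi\le C\delta$. The flux term in (15) is therefore $O(\delta^{1+1/q'})$.

Divide (15) by $\delta$ and take $T=K^q$. By (F3), $u_Y(\tau)\to U_M(\tau)$ in $L^1$ for each $\tau>0$. For $x>0$ we have

$$-\mathcal D\chi(x)=\frac{c_\alpha}\alpha\int_0^\infty\frac{\chi(-\eta)}{(x+\eta)^\alpha}\,d\eta.$$

By dominated convergence, $\delta^{-1}v_Y(K^q,-\eta)$ converges in distributions on $\{\eta>0\}$ to

$$a\eta^{-\gamma}+\frac{c_\alpha}\alpha\int_0^{K^q}\!\!\int_0^\infty\frac{U_M(\tau,x)}{(x+\eta)^\alpha}\,dx\,d\tau=\eta^{-\gamma}\big(a+\mathcal A(K/\eta)\big).$$

The functions are monotone in $\eta$ and the limit is continuous, so the convergence is locally uniform.

For (14), take a smooth nondecreasing $\psi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Evaluating $\psi$, $\psi'$ and $L\psi$ at $(x-r\tau^{1/q})/R$, we have

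$$\frac d{d\tau}\int u\psi=\frac1R\int\big(f(u)-\sigma\tau^{-1/q'}u\big)\psi'+R^{-\alpha}\int u\,L\psi.$$

The first term is nonpositive by (4), and the second is at most $CR^{-\alpha}$. Integrate over $(0,s)$. ∎

### 4.2. The upper bound in (12)

By (F2) and (4), $v_{xx}=u_x\le C\tau^{-2/q}$ at time $\tau$. Since $0\le v\le M$,

$$Lv\le C\int_0^\infty\min\{\tau^{-2/q}y^2,1\}\,\frac{dy}{y^{1+\alpha}}\le C\tau^{-\alpha/q}.$$

Along a straight line of speed $c\ge0$, Young's inequality then gives

$$\frac{dv}{d\tau}=cu-f(u)+Lv\le G(c)+C\tau^{-\alpha/q}.$$

Fix $K,\eta>0$. For $0\le\xi\le r$, integrate along the segment from $(s,-\eta Y)$ to $(t,x)$:

$$\hat v(t,\xi)\le v(s,-\eta Y)+(1-s/t)^{1-q'}G(\xi+\delta\eta)+CK^{-\gamma}\delta.$$

Here $C$ does not depend on $K$. Use (13), $\mathcal A\le A$ and $s/t=o(\delta)$, and then let $K\to\infty$. For each fixed $\eta$ we obtain

$$\hat v(t,\xi)\le G(\xi)+\delta\big(A_*\eta^{-\gamma}+\eta P(\xi)\big)+o(\delta)\quad\text{uniformly on }[0,r].$$

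By compactness, finitely many values of $\eta$ approximate the infimum in (11) to any prescribed accuracy for all $h\in[0,H]$. Hence $\hat v\le G+\delta BP^\nu+o(\delta)$ uniformly on $[0,r]$. Since $\hat v$ is nondecreasing and at most $M$, the upper bound in (12) follows on all of $\mathbb R$.

### 4.3. The lower bound in (12)

**Lemma 8.** *Let $k,s>0$ and $m,m_0\in\mathbb R$. If $v(s,x)\ge\min\{m,kx+m_0\}$ for all $x$, then for $t\ge s$,*

$$v(t,x)\ge\min\{m,\ kx+m_0-(t-s)f(k)\}-C\big(k^{\gamma/(1+\gamma/2)}+(t-s)k^\alpha\big),$$

*where $C$ depends only on $\alpha$ and $q$.*

*Proof.* Put $\mu=\gamma/2$ and

$$\Psi(z)=\min\{z,0\}-\frac1{2\mu}(1+|z|)^{-\mu}.$$

This function is twice continuously differentiable, with $0<\Psi'<1$ and

$$\min\{\Psi',1-\Psi'\}=\tfrac12(1+|z|)^{-1-\mu},\qquad\Psi''=-\tfrac{1+\mu}2(1+|z|)^{-2-\mu}.$$

We claim that

$$\Psi'-(\Psi')^q\ge c(1+|z|)^{-1-\mu},\qquad|L\Psi|\le C(1+|z|)^{1-\alpha}. \tag{16}$$

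The first bound follows from the concavity of $w-w^q$ on $[0,1]$. For the second, integrate by parts to write

$$L\Psi(z)=\frac{c_\alpha}{\alpha(\alpha-1)}\int|z-y|^{1-\alpha}\Psi''(y)\,dy.$$

The region $|y-z|\ge(1+|z|)/2$ contributes at most $C(1+|z|)^{1-\alpha}$, since $\Psi''\in L^1$. Its complement contributes at most $C(1+|z|)^{-2-\mu}(1+|z|)^{2-\alpha}$.

Define $\rho$ by $\rho^{1+\mu}=k^\gamma$, and set

$$\underline v(\tau,x)=m+\rho\Psi(z)-C_1k^\alpha(\tau-s),\qquad z=\frac{kx+m_0-m-(\tau-s)f(k)}\rho.$$

With $\lambda=\rho(1+|z|)$, (16) gives

$$\begin{aligned}
\underline v_\tau+f(\underline v_x)-L\underline v
&=-f(k)\big(\Psi'-(\Psi')^q\big)-k^\alpha\rho^{1-\alpha}L\Psi-C_1k^\alpha\\
&\le k^\alpha\big(-c\lambda^{-1-\mu}+C\lambda^{1-\alpha}-C_1\big).
\end{aligned}$$

Since $0<\alpha-1<1+\mu$, this is nonpositive for all $\lambda>0$ once $C_1=C_1(\alpha,q)$ is large enough.

Moreover $\underline v(s)\le v(s)$, and $f(\underline v_x)-f(v_x)=W(\underline v-v)_x$ with $W$ bounded. Lemma 2(i) gives $\underline v\le v$. The claim follows from $\Psi(z)\ge\min\{z,0\}-1/(2\mu)$. ∎

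Fix $\theta\in(0,1)$. We show that, for a suitable $K$ and all large $t$,

$$v(s,x)\ge\min\{M,\ hxt^{-1/q}+\delta Bh^\nu\}-\theta\delta\qquad(x\in\mathbb R,\ 0<h\le H). \tag{17}$$

Choose $0<\eta_0<\eta_1$ with $A_*\eta_0^{-\gamma}\ge BH^\nu+H+1$ and $A_*\eta_1^{-\gamma}\le\theta$. Then choose $K$ with $\eta_0^{-\gamma}(A-\mathcal A(K/\eta_1))<\theta$. For large $t$,

$$v(s,-\eta Y)\ge\delta(A_*\eta^{-\gamma}-\theta)\qquad(\eta\ge\eta_0). \tag{18}$$

Indeed, this follows from (13) on $[\eta_0,\eta_1]$, and from $v\ge0$ for $\eta\ge\eta_1$. Put $c_0=V(1/K)/(2H)>0$. We check (17) in four regions.

1. For $x=-\eta Y$ with $\eta\ge\eta_0$, use (18) and the bound $Bh^\nu-h\eta\le A_*\eta^{-\gamma}$ from (11).
2. For $-\eta_0Y\le x\le Y$, monotonicity and (18) give $v(s,x)\ge\delta(BH^\nu+H)$, which suffices.
3. For $Y\le x\le c_0t^{1/q}$, we have $v(s,x)\ge\hat v(s,1/K)\to2Hc_0$. The right side of (17) is at most $Hc_0+o(1)$.
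4. For $x\ge c_0t^{1/q}$, use (14) with $R=c_0t^{1/q}/3$. By (T), $M-v(s,x)\le o(t^{-\nu/q})+Ct^{-\gamma/q}=o(\delta)$.

Now apply Lemma 8 with $k=ht^{-1/q}$. Its error term is $o(\delta)$ uniformly in $h\le H$, because $\gamma/(1+\gamma/2)>\nu$ and $\gamma>\nu$. Thus

$$\hat v(t,\xi)\ge\min\{M,\ h\xi-f(h)+\delta Bh^\nu\}-\theta\delta-o(\delta),$$

uniformly in $\xi$ and $h$.

For $0<\xi\le r$, choose $h=P(\xi)$, so that $h\xi-f(h)=G(\xi)$. For $\xi\le0$ use $\hat v\ge0$, and for $\xi\ge r$ use monotonicity. Since $\theta$ is arbitrary, Proposition 6 follows. ∎

## 5. Proof of Theorem 2

Let $E=\hat v-V$. By (12),

$$E=\min\{M-V,\ \delta BP^\nu\}+o(\delta)\quad\text{uniformly}. \tag{19}$$

In particular, $E(t,r)=o(\delta)$ and $\max_{[0,r]}E=(Hb+o(1))\delta$. Since $G(r)=M$ and $G'(r)=H$, (12) also gives

$$\delta^{-1}\big(\hat v(t,r+\delta\eta)-M\big)\to H\min\{0,\eta+b\}\qquad(\eta\in\mathbb R). \tag{20}$$

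**(a)** The quantity in (2) equals $\|\hat u-N\|_p$. By (F2), $\hat u^{q-1}-\xi$ is nonincreasing. So there is $\xi_0=\xi_0(t)\in[0,r]$ with $\hat u\ge N$ on $(0,\xi_0)$ and $\hat u\le N$ on $(\xi_0,r)$. Outside $(0,r)$ we have $\hat u\ge0=N$. The two functions have equal mass, so

$$\int(\hat u-N)_+=\int(N-\hat u)_+=\max_{[0,r]}E-E(t,r)=(Hb+o(1))\delta. \tag{21}$$

This proves the case $p=1$.

Let $p>1$. For $\xi<r$, (4) gives $\hat u^q\le q'\hat v=N^q+o(1)$. Hence $(\hat u-N)_+\to0$ uniformly there. On the other side, $\hat u\le H$ and $\int_r^\infty\hat u=-E(t,r)=o(\delta)$. With (21), these facts give

$$\int(\hat u-N)_+^p=o(\delta).$$

By (21) again, $\int(N-\hat u)_+^p\le(H^pb+o(1))\delta$. For the reverse bound, let $I=(r-b\delta,r)$. By (20), $\int_I\hat u=o(\delta)$, so $\int_I(N-\hat u)_+\ge(Hb-o(1))\delta$. Hölder's inequality gives

$$\int_I(N-\hat u)_+^p\ge(H^pb-o(1))\delta.$$

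Therefore $\|\hat u-N\|_p^p=(H^pb+o(1))\delta$.

**(b)** By (20), the function $\eta\mapsto\hat u(t,r+\delta\eta)$ converges weakly to $H\mathbf 1_{\{\eta<-b\}}$. Put $\eta_t=(X(t)-rt^{1/q})/Y$. By (3), on bounded sets of $\eta$ this function is at least $H/2-o(1)$ for $\eta\le\eta_t$, and at most $H/2+o(1)$ for $\eta\ge\eta_t$. These statements force $\eta_t\to-b$.

**(c)** The function $F_t=\delta^{-1}(\hat u^{q-1}-\xi)$ is nonincreasing in $\xi$. By the mean value theorem and (7), $\hat u-N=\delta\,\pi_tF_t$, where $\pi_t\to P'>0$ locally uniformly on $(0,r)$. For $0<\xi_1<\xi_2<r$, (19) gives

$$\int_{\xi_1}^{\xi_2}\pi_tF_t\to B\big(P(\xi_2)^\nu-P(\xi_1)^\nu\big).$$

By monotonicity,

$$\limsup_{t\to\infty}F_t(\xi_2)\le B\,\frac{P(\xi_2)^\nu-P(\xi_1)^\nu}{P(\xi_2)-P(\xi_1)}\le\liminf_{t\to\infty}F_t(\xi_1).$$

Letting either endpoint approach the other yields $F_t\to\nu BP^{\nu-1}$ pointwise. The convergence is locally uniform because each $F_t$ is monotone and the limit is continuous.

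**(d)** Suppose the claim fails. Then there are $t_n\to\infty$ and translated, rescaled N-waves $N_n$ with $\|\hat u(t_n)-N_n\|_1=o(t_n^{-\beta})$. In particular $N_n\to N$ in $L^1$. So the interval $\{N_n>0\}$ eventually contains $I=[r/3,2r/3]$, and $N_n^{q-1}$ is affine on $I$.

On $I$, the function $\hat u(t_n)$ is bounded away from zero, and

$$|\hat u^{q-1}-N_n^{q-1}|\le\hat u^{q-2}|\hat u-N_n|.$$

Hence the $L^1(I)$ distance from $F_{t_n}$ to the space of affine functions tends to zero. By (c), $P^{\nu-1}$ would be affine on $I$, which is false.

**(e)** Let $v^R$ be the primitive of the solution with datum $u_0\mathbf 1_{(-R,R)}$. This datum satisfies (T) with $a=0$. Its constants $r_R,B_R$ tend to $r,B$ (with $a=0$) as $R\to\infty$. By comparison, $v\ge v^R$. For $0<\xi<r_R$, equality of the masses of $u$ and $U_M$, together with Proposition 6, gives

$$\|u(t)-U_M(t)\|_1\ge2(\hat v-V)(t,\xi)\ge2(\hat v^R-G)(t,\xi)=\big(2B_RP(\xi)^\nu+o(1)\big)\delta.$$

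Divide by $\delta$. Let $t\to\infty$, then $R\to\infty$, and finally $\xi\uparrow r$. ∎

**Remark (the exponents in (T) are optimal).** Let $u_0\ge0$. Duhamel's formula gives $v(t)\le\mathcal K_t*v(0)$, hence $M-v(t,x)\ge\frac12\int_x^\infty u_0$. It follows that

$$\|u(t)-U_M(t)\|_1\ge\int_{rt^{1/q}}^\infty u_0.$$

So the rate $O(t^{-\beta})$ requires $\int_y^\infty u_0=O(y^{-\nu})$.

On the left, suppose that $u_0(x)\ge c|x|^{-1-\gamma_1}$ near $-\infty$, with $c>0$ and $0<\gamma_1<\gamma$. Then $u_0$ dominates data satisfying (T) with mass close to $M$ and with $a$ arbitrarily large. The argument for (e) gives $t^\beta\|u(t)-U_M(t)\|_1\to\infty$.

## References

1. N. Alibaud, *Entropy formulation for fractal conservation laws*, J. Evol. Equ. 7 (2007), 145–175.
2. A. Bressan, L. Caravenna, W. Shen, *Local asymptotic patterns for viscous approximations of conservation laws*, arXiv:2605.00189.
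3. A. Chmaj, *Existence of travelling waves in the fractional Burgers equation*, Bull. Aust. Math. Soc. 97 (2018).
4. C. M. Cuesta, X. Diez-Izagirre, *Large time behaviour of a conservation law regularised by a Riesz–Feller operator: the sub-critical case*, Czechoslovak Math. J. 73 (2023), 1057–1080.
5. N. De Nitti, L. I. Ignat, F. Quirós, *Convection–diffusion equations with non-integrable initial data*, arXiv:2611.22679.
6. J. Dolbeault, M. Escobedo, *$L^1$ and $L^\infty$ intermediate asymptotics for scalar conservation laws*, Asymptot. Anal. 41 (2005).
7. J. Droniou, T. Gallouët, J. Vovelle, *Global solution and smoothing effect for a non-local regularization of a hyperbolic equation*, J. Evol. Equ. 3 (2003), 499–521.
8. J. Endal, L. I. Ignat, F. Quirós, *Large-time behaviour for anisotropic stable nonlocal diffusion problems with convection*, J. Math. Pures Appl. 179 (2023); arXiv:2207.01874.
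9. M. Escobedo, J. L. Vázquez, E. Zuazua, *Asymptotic behaviour and source-type solutions for a diffusion-convection equation*, Arch. Rational Mech. Anal. 124 (1993), 43–65.
10. O. Filho, E. A. Pimentel, E. Sousa, *Vanishing viscosity rates via the nonlinear adjoint method*, arXiv:2612.09142.
11. L. I. Ignat, D. Stan, *Asymptotic behaviour of solutions to fractional diffusion-convection equations*, J. Lond. Math. Soc. 97 (2018); arXiv:1703.02908.
12. Y.-J. Kim, *Potential comparison and asymptotics in scalar conservation laws without convexity*, J. Differential Equations 244 (2008), 40–51.
13. T.-P. Liu, M. Pierre, *Source-solutions and asymptotic behavior in conservation laws*, J. Differential Equations 51 (1984), 419–441.
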